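\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
{\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\begin{document}

\par\noindent{\LARGE\bf Inverse problem on conservation laws for difference\\[1mm] schemes: optimality of Arakawa's scheme\par}

\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
We determine how many Casimirs of the two-dimensional incompressible Euler equations a finite-difference scheme can inherit. The stencil and the smooth nonlinearity of the scheme are arbitrary, and the discrete form of the conserved quantities is not prescribed. We prove that no consistent scheme preserves more than two independent Casimirs, the circulation included. If the energy and the momentum are preserved as well, then the only polynomial Casimirs that can be preserved are combinations of the circulation and the enstrophy. The same holds for analytic Casimirs, with the possible exception of two explicit families related to integrable equations. If the momentum is given up, then any one Casimir with positive second derivative can be preserved together with the energy and the circulation. In particular, no Casimir can be added to those preserved by Arakawa's scheme of 1966, however the scheme is redesigned.
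\par}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The long-time behavior of a numerical model depends strongly on the conservation laws that it inherits from the governing equations. The classical illustration is the vorticity equation
\begin{equation}\label{eq:Vort}
\zeta_t+J(\psi,\zeta)=0,\qquad \zeta:=\Delta\psi,\qquad J(a,b):=a_xb_y-a_yb_x,
\end{equation}
for the stream function $\psi$ of a two-dimensional ideal flow. It has conservation laws with the characteristics $\psi$ (energy), $x$ and $y$ (momenta), and $g(\zeta)$ for an arbitrary function~$g$. The last family corresponds to the \emph{Casimirs} $\int\Phi(\zeta)\,{\rm d}x\,{\rm d}y$ with $\Phi'=g$. It includes the circulation ($g=1$) and the enstrophy ($g=\zeta$). Arakawa~\cite{Ar} constructed a finite-difference scheme that preserves the energy, the momenta, the circulation and the enstrophy. The other Casimirs are lost, and the choice of the preserved quantities affects the statistics of computed flows~\cite{AM,DF}.

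Popovych and Bihlo~\cite{PB} formulated the inverse problem on conservation laws, in which one looks for the equations having prescribed conservation-law characteristics. They applied it to closures of~\eqref{eq:Vort} that keep the circulation, the momenta and the energy. Two of the directions that they left open are the inclusion of the characteristics $g(\zeta)$ and the passage to difference equations. Taken together, these lead to a question that has accompanied Arakawa's scheme since its appearance.

\begin{problem*}
Which conservation laws of the vorticity equation can be preserved simultaneously by a consistent finite-difference scheme?
\end{problem*}

Previous work on this problem is constructive. Salmon~\cite{Sa} used Nambu brackets to replace the enstrophy by another moment of the vorticity. Zeitlin's matrix truncation~\cite{Ze} has a number of Casimirs that grows with the resolution, but it is not local. General methods for building conservative schemes were developed in~\cite{FH,Mc,WBN}, and recent work on enstrophy-preserving integrators is discussed in~\cite{ASF}. It is commonly believed that grid methods cannot keep the higher Casimirs. However, we know of no theorem that bounds the number of preserved Casimirs when the stencil, the nonlinearity and the discrete densities are all free.

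The closest negative results that we know concern other equations or more restrictive requirements. Standard nearest-neighbor discretizations of Klein--Gordon equations cannot preserve both energy and momentum~\cite{DKY}, and the same incompatibility is studied in~\cite{Ka} for polynomial schemes on a nine-point stencil. Local lattice derivatives cannot satisfy an exact Leibniz rule~\cite{KSS}.

We prove that two is the largest number of Casimirs that a smooth scheme can preserve (Theorem~\ref{thm:Two}). We also prove that the energy and the momentum single out the enstrophy among all polynomial Casimirs (Theorem~\ref{thm:Enstrophy}). The source of both obstructions is the dispersion error. A difference scheme cannot transport all small perturbations of a uniform flow with the same velocity, and we show that this error is incompatible with the additional conservation laws. The symbols that we use are those of the Gel'fand--Dikii symbolic method. The use of resonant waves in the second theorem follows the ideas of Zakharov and Schulman~\cite{ZS} on additional invariants of wave systems.

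The paper is organized as follows. Section~\ref{sec:Prelim} introduces schemes, their characteristics and their symbols. The results are stated in Section~\ref{sec:Statement}. In Section~\ref{sec:Two} we reduce a scheme to a dispersive vorticity equation and derive the bound on the number of Casimirs. Section~\ref{sec:Enstrophy} deals with schemes that preserve the energy and the momentum. Schemes attaining the bounds are constructed in Section~\ref{sec:Existence}. The cases that remain undecided are listed in Section~\ref{sec:Perspective}.

\section{Conservation laws of difference schemes}\label{sec:Prelim}

Let $\Lambda\subset\R^2$ be a lattice with basis $e_1$, $e_2$. The unknown $\psi$ is defined for $t\in\R$ and $\bx=(x,y)\in h\Lambda$, where $h>0$ is the mesh size. Discrete time is discussed in Remark~\ref{rem:Time}. For $p\in\Lambda$ we denote by $\mathrm S^p$ the shift by $hp$, and we put $\delta_j=(\mathrm S^{e_j}-1)/h$.

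\begin{definition}
A \emph{difference function} is an expression $R_h[\psi]=R(h,w_1,\dots,w_s)$, where each $w_i$ is of the form $\mathrm S^p\delta_1^{n_1}\delta_2^{n_2}\psi$ with $n_1+n_2\geqslant1$, and $R$ is smooth in all its arguments up to and including $h=0$. Its \emph{limit} $R_0[\psi]$ is the differential function obtained by setting $h=0$, $\mathrm S^p=1$ and $\delta_j=e_j\cdot\nabla$.
\end{definition}

The condition $n_1+n_2\geqslant1$ reflects the fact that a stream function is defined only up to a constant. Our negative results use only small perturbations of the uniform flow $\psi=-y$, whose velocity is $(1,0)$. For them it suffices that difference functions be defined near this flow.

\begin{definition}\label{def:Scheme}
A \emph{scheme} for~\eqref{eq:Vort} is an equation
\[
L_h[\psi]:=\mathrm D_tZ_h[\psi]+F_h[\psi]=0,
\]
where $Z_h$ and $F_h$ are difference functions with $Z_0=\Delta\psi$, $F_0=J(\psi,\Delta\psi)$ and $F_h[-y]=0$.
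\end{definition}

The last condition says that the uniform flow is a solution. The discrete vorticity $Z_h$ may be nonlinear, $F_h$ need not be quadratic, and no symmetry or Hamiltonian structure is assumed. Marker-and-cell schemes for the velocity take this form after applying the discrete curl.

As in~\cite{FH,PB,WBN}, we describe conservation laws by their characteristics.

\begin{definition}\label{def:Char}
Let $Q_h=c_0\psi+c_1x+c_2y+\tilde Q_h[\psi]$, where $c_0$, $c_1$, $c_2$ are constants and $\tilde Q_h$ is a difference function. We call $Q_h$ a \emph{characteristic} of the scheme if $Q_hL_h$ is a null Lagrangian for all small $h>0$. This means that the formal expression $\int\sum_{\bx}Q_hL_h\,{\rm d}t$ is not changed by small compactly supported perturbations of $\psi$. We then say that the scheme \emph{preserves} the conservation law of~\eqref{eq:Vort} with the characteristic $Q_0$.
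\end{definition}

This condition holds whenever $Q_hL_h=\mathrm D_t\rho+\delta_1\sigma^1+\delta_2\sigma^2$ with a local density $\rho$ and local fluxes $\sigma^1$, $\sigma^2$. It also covers every conserved sum $\sum_\bx\rho$ in which $\rho$ is a smooth function of $h$, of $Z_h$ and of finitely many difference quotients of $Z_h$. In that case $Q_h$ is the variational derivative of the sum with respect to $Z_h$.

\begin{notation*}
We write $\psi=-y+\varphi$ and regard all expressions as functions of $\varphi$. Wave vectors $k=(\xi,\eta)$ are complex. We put $|k|^2=\xi^2+\eta^2$, without conjugation, and $k\times k'=\xi\eta'-\eta\xi'$. A vector with $|k|^2=0$ is called \emph{null}.

Let $\varepsilon_1,\varepsilon_2,\dots$ be commuting parameters with $\varepsilon_i^2=0$. For an expression $R[\varphi]$ without explicit dependence on $t$, $x$ and $y$, its \emph{symbol} $R^{(r)}$ of degree $r$ is the coefficient of $\prod_{i=1}^r\varepsilon_ie^{\omega_it+k_i\cdot\bx}$ in
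\[
R\big[\varepsilon_1e^{\omega_1t+k_1\cdot\bx}+\dots+\varepsilon_re^{\omega_rt+k_r\cdot\bx}\big].
\]
We write $R\simeq0$ if, for each $r\geqslant1$, the symbol $R^{(r)}$ vanishes whenever $\sum\omega_i=0$ and $\sum k_i=0$. Total divergences have this property. The relation $R\simeq R'$ means $R-R'\simeq0$.
\end{notation*}

For fixed $h>0$, the symbols of a difference function are Laurent polynomials in the exponentials $e^{he_j\cdot k_i}$. They are smooth in $h\geqslant0$, locally uniformly in the $k_i$, and their Taylor coefficients at $h=0$ are polynomials in the $k_i$. Thus each difference function has a formal expansion
\begin{equation}\label{eq:Expansion}
R=\sum_{a,r\geqslant0}h^aR_{a,r}[\varphi],
\end{equation}
where $R_{a,r}$ is a homogeneous polynomial of degree $r$ in the spatial derivatives of $\varphi$ of positive order. From now on we omit the subscript $h$.

\begin{lemma}\label{lem:Symbol}
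If a characteristic $Q$, written in terms of $\varphi$, does not explicitly involve $x$ and~$y$, then $QL\simeq0$.
\end{lemma}

\begin{proof}
Let $B$ be the $r$th differential of $QL$ at $\varphi=0$. Definition~\ref{def:Char} gives $\int\sum_\bx B(\varphi_1,\dots,\varphi_r)\,{\rm d}t=0$ for all compactly supported $\varphi_i$. Since $B$ is local, we may replace $\varphi_i$ by $e^{\omega_it+k_i\cdot\bx}$ for $i\geqslant2$. After summation and integration by parts, the left-hand side becomes the product of $\int\sum_\bx\varphi_1\cdots\varphi_r\,{\rm d}t$ and the value of $(QL)^{(r)}$ at $(\omega_1,k_1)=-\sum_{i\geqslant2}(\omega_i,k_i)$. The first factor is nonzero for a suitable $\varphi_1$.
\end{proof}

\section{Statement of the results}\label{sec:Statement}

Given a scheme, let $\mathcal C$ be the set of germs at $0$ of real analytic functions $g$ such that the scheme preserves the conservation law with the characteristic $g(\zeta)$. This is a linear space. The discrete counterpart of $g(\zeta)$ may be any difference function with this limit, and different Casimirs may be discretized in unrelated ways.

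\begin{theorem}\label{thm:Two}
For every scheme, $\dim\mathcal C\leqslant2$. In particular, a scheme that preserves the circulation and the enstrophy preserves no other analytic Casimir, whether or not it preserves the energy.
\end{theorem}

We call a germ $g$ \emph{exceptional} if $g'(0)\ne0$ and the inverse function of $(g-g(0))/g'(0)$ is
\begin{equation}\label{eq:Exceptional}
f(u)=\frac{\sinh cu}{c}\qquad\mbox{or}\qquad f(u)=\frac{e^{2cu}-e^{-cu}}{3c},\qquad c\in\C\setminus\{0\}.
\end{equation}
No polynomial is exceptional, because the functions~\eqref{eq:Exceptional} are not algebraic.

\begin{theorem}\label{thm:Enstrophy}
Suppose that a scheme preserves the energy and the momentum with the characteristic~$y$. Then every $g\in\mathcal C$ is affine or exceptional. In particular, every polynomial Casimir preserved by the scheme is a combination of the circulation and the enstrophy.
\end{theorem}

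The next statement shows that the bound in Theorem~\ref{thm:Two} is attained and that the momentum cannot be omitted from Theorem~\ref{thm:Enstrophy}.

\begin{theorem}\label{thm:Existence}
Let $g$ be a smooth function with $g'\ne0$ on an interval containing $0$. On the square grid there is a scheme that preserves the conservation laws with the characteristics $1$, $\psi$ and $g(\zeta)$ for all flows whose discrete vorticity lies in this interval. For $g(\zeta)=\zeta$ it also preserves both momenta.
\end{theorem}

Together these theorems solve the problem for schemes that preserve the energy and the momenta and for polynomial Casimirs. A set of such Casimirs can be preserved if and only if it is contained in the span of the circulation and the enstrophy, that is, if and only if Arakawa's scheme already preserves it.

\begin{remark}\label{rem:Time}
Discretizing time does not help. Consider a scheme
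\[
\tau^{-1}\big(Z[\psi(\cdot+\tau)]-Z[\psi]\big)+F[\psi]=0,
\]
where $Z$, $F$ and the characteristics depend smoothly on the time step $\tau\geqslant0$ and on spatial difference quotients at finitely many time levels. If the conservation laws hold for all small $\tau>0$, then so do the identities of Lemma~\ref{lem:Symbol}. They pass to the limit $\tau\to0$, which is a scheme in the sense of Definition~\ref{def:Scheme}. The proofs of Theorems~\ref{thm:Two} and~\ref{thm:Enstrophy} rest on these identities only, so both theorems remain valid.
\end{remark}

\section{The number of preserved Casimirs}\label{sec:Two}

In this section we work with the formal series~\eqref{eq:Expansion}. We first isolate the leading dispersion error of a scheme. The linear symbols satisfy $Z^{(1)}=|k|^2+O(h)$ and $F^{(1)}=\xi|k|^2+O(h)$.

\begin{lemma}\label{lem:Dispersion}
There exist $W\in\R[[h]]^2$, an integer $m\geqslant1$ and a polynomial $P(k)$ that is not of the form $(w\cdot k)|k|^2$, $w\in\R^2$, such that the series $G:=F-W\cdot\nabla Z$ has the linear symbol
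\[
G^{(1)}=h^m\big(P(k)+O(h)\big).
\]
\end{lemma}

\begin{proof}
Start with $W=(1,0)$, for which $G^{(1)}=O(h)$. If the leading term of $G^{(1)}$ is $h^a(w\cdot k)|k|^2$, replace $W$ by $W+h^aw$. This raises the order of $G^{(1)}$ in $h$. Either the process stops at the required~$W$, or it yields $W=(1,0)+O(h)$ with $F^{(1)}=(W\cdot k)Z^{(1)}$.

The second case is impossible. Since the stencil is finite, we have finite sums
\[
Z^{(1)}=\sum_{p\in\Lambda}z_pe^{hp\cdot k},\qquad F^{(1)}=\sum_{p\in\Lambda}f_pe^{hp\cdot k},\qquad z_p,f_p\in\R((h)).
\]
The series $\xi^i\eta^je^{hp\cdot k}$ are linearly independent over $\R((h))$, because for different $p$ they are generalized eigenvectors of $(\partial_\xi,\partial_\eta)$ with the different eigenvalues $hp$. Hence $(W\cdot k)z_p=f_p$ for all $p$. As $W\ne0$, all $z_p$ vanish, which contradicts $Z^{(1)}=|k|^2+O(h)$.
\end{proof}

We fix $W$, $m$ and $P$ from this lemma and write $P\chi$ for $P(\mathrm D_x,\mathrm D_y)\chi$. For a rational $\alpha>0$, substitute $\varphi=h^\alpha\chi$ into a nonzero series of the form~\eqref{eq:Expansion}. Only finitely many terms contribute to each power of~$h$. The coefficient of the lowest power is therefore a nonzero polynomial in the spatial derivatives of $\chi$ of positive order. We call it the \emph{leading term at the scale $\alpha$}.

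\begin{lemma}\label{lem:Rescaling}
Let $Q\ne0$ be an $\R((h))$-linear combination of characteristics that are difference functions, and let $R$ be its leading term at a scale $\alpha$ with $0<\alpha\leqslant m$. Then
\begin{equation}\label{eq:Limit}
R\,\Delta\chi_t\simeq0,\qquad R\,\big(J(\chi,\Delta\chi)+P_\alpha\chi\big)\simeq0,
\end{equation}
where $P_\alpha=P$ if $\alpha=m$ and $P_\alpha=0$ if $\alpha<m$.
\end{lemma}

\begin{proof}
The symbols of $Q\,\mathrm D_tZ$ are linear and homogeneous in the $\omega_i$, and those of $QF$ do not involve the $\omega_i$. Lemma~\ref{lem:Symbol} thus gives $Q\,\mathrm D_tZ\simeq0$ and $QF\simeq0$ separately. Setting $\omega_i=W\cdot k_i$ in the first relation, we obtain $Q\,(W\cdot\nabla Z)\simeq0$, and hence $QG\simeq0$.

The series $G$ has no term of degree zero, and its quadratic part is $J(\varphi,\Delta\varphi)+O(h)$. Therefore, up to higher powers of $h$, the substitution $\varphi=h^\alpha\chi$ turns $\mathrm D_tZ$ into $h^\alpha\Delta\chi_t$ and turns $G$ into $h^{2\alpha}\big(J(\chi,\Delta\chi)+P_\alpha\chi\big)$. It remains to take the lowest power of $h$ in both relations.
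\end{proof}

Thus, at the scale $m$, every scheme becomes the dispersive vorticity equation
\[
\Delta\chi_t+J(\chi,\Delta\chi)+P\chi=0.
\]
We have no control over $P$ beyond Lemma~\ref{lem:Dispersion}, so we need to find the characteristics of all such equations.

\begin{lemma}\label{lem:Classification}
Let $R$ be a polynomial in the spatial derivatives of $\chi$ of positive order that satisfies~\eqref{eq:Limit}, and put $\zeta=\Delta\chi$.
\begin{enumerate}\itemsep=0ex
\item[(i)] If $P_\alpha=0$, then $R$ is a polynomial in $\zeta$.
\item[(ii)] If $P_\alpha=P$, then $R\in\langle1,\zeta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_r$ be the homogeneous component of $R$ of degree $r$. We use the same letter for a homogeneous polynomial and for its symbol. The symbol of $J(\chi,\zeta)$ is $(k\times k')(|k'|^2-|k|^2)$.

\smallskip\noindent
\emph{Step 1: the first relation in~\eqref{eq:Limit}.} For $r\geqslant1$ it reads
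\[
\sum_{i=0}^r\omega_i|k_i|^2R_r(k_0,\dots,k_{i-1},k_{i+1},\dots,k_r)=0\quad\mbox{if}\quad\sum_{i=0}^r\omega_i=0,\quad\sum_{i=0}^rk_i=0.
\]
Hence the coefficient of $\omega_i$ does not depend on $i$. For $r=1$ this means that $R_1(k)$ is even. For $r\geqslant2$ the common value of the coefficients is a symmetric polynomial on the space $\sum k_i=0$. It is divisible by each $|k_i|^2$, and these quadratic forms are pairwise coprime on this space. Consequently,
\begin{equation}\label{eq:Factor}
R_r(k_1,\dots,k_r)=I_r(k_0,k_1,\dots,k_r)\,|k_1|^2\cdots|k_r|^2,\qquad k_0=-k_1-\dots-k_r,
\end{equation}
where $I_r$ is a polynomial that is symmetric in all its $r+1$ arguments. In particular, $R_r[\chi]=\hat R[\zeta]$ for the differential polynomial $\hat R$ with the symbol $I_r$.

\smallskip\noindent
\emph{Step 2: if $R_rJ(\chi,\zeta)\simeq0$, then $R_r$ is a multiple of $\zeta^r$.} For $r=1$ we divide the symbol of $R_1J(\chi,\zeta)$ by $k_0\times k_1=k_1\times k_2=k_2\times k_0$ and obtain
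\[
R_1(k_0)\big(|k_2|^2-|k_1|^2\big)+R_1(k_1)\big(|k_0|^2-|k_2|^2\big)+R_1(k_2)\big(|k_1|^2-|k_0|^2\big)=0
\]
for $k_0+k_1+k_2=0$. The polynomial $R_1$ is even and vanishes at $0$. The terms of first order in $k_0$ therefore give $|k|^2\nabla R_1(k)=2R_1(k)k$, so $R_1(k)/|k|^2$ is constant.

Let $r\geqslant2$ and $B[\zeta]=J(\zeta,\hat R[\zeta])$. Integration by parts gives $\chi B[\zeta]\simeq0$, that is,
\[
\sum_{i=0}^{r+1}B(k_0,\dots,k_{i-1},k_{i+1},\dots,k_{r+1})\prod_{j\ne i}|k_j|^2=0\quad\mbox{if}\quad\sum_{i=0}^{r+1}k_i=0.
\]
If $k_0$ is null, only the term with $i=0$ remains. Hence $B(k_1,\dots,k_{r+1})=0$ whenever $k_1+\dots+k_{r+1}$ is null.

For a polynomial $I$ on an affine space $k_1+\dots+k_{r+1}=c$ and a vector $k$, define a polynomial on the space $k_1+\dots+k_{r+1}=c-k$ by
\[
(T_kI)(k_1,\dots,k_{r+1})=\sum_{i=1}^{r+1}(k\times k_i)\,I(k_1,\dots,k_i+k,\dots,k_{r+1}).
\]
By the symmetry of $I_r$, the restriction of the symbol $B$ to the space $k_1+\dots+k_{r+1}=-k$ is $T_kI_r$. So $T_kI_r=0$ for all null $k$. A direct computation gives
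\[
T_kT_{k'}-T_{k'}T_k=-(k\times k')\,T_{k+k'}.
\]
Every vector that is not null is a sum of two null vectors $k$ and $k'$ with $k\times k'\ne0$. It follows that $T_kI_r=0$ for all $k$, and thus $B=\zeta_x\mathrm D_y\hat R-\zeta_y\mathrm D_x\hat R$ vanishes identically. If $\hat R$ had order $s\geqslant1$ in $\zeta$, the derivatives of order $s+1$ in $B$ would give
\[
(\zeta_x\eta-\zeta_y\xi)\sum_{i+j=s}\frac{\partial\hat R}{\partial(\partial_x^i\partial_y^j\zeta)}\,\xi^i\eta^j=0
\]
identically in $(\xi,\eta)$, which is impossible. Therefore $\hat R$ is a multiple of $\zeta^r$.

If $P_\alpha=0$, then Step~2 applies to every homogeneous component of $R$. This proves~(i).

\smallskip\noindent
\emph{Step 3: the dispersive case.} Let $P_\alpha=P$, and let $r$ be the degree of $R$. Step~2 applies to the top component $R_r$, which proves (ii) if $r\leqslant1$. Suppose that $r\geqslant2$, and normalize $R_r=\zeta^r$. The terms of degree $r+1$ in the second relation of~\eqref{eq:Limit} give
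\begin{equation}\label{eq:Next}
\zeta^rP\chi+R_{r-1}J(\chi,\zeta)\simeq0.
\end{equation}
With $\Omega(k)=P(k)/|k|^2$, the symbol of the first summand is
\[
r!\,|k_0|^2\cdots|k_r|^2\,\big(\Omega(k_0)+\dots+\Omega(k_r)\big).
\]
The symbol of the second summand vanishes when all wave vectors are parallel. Taking $k_1=\dots=k_r=k$ and $k_0=-rk$, we get $r\Omega(k)+\Omega(-rk)=0$. A homogeneous component of $\Omega$ of degree $d$ can thus be nonzero only if $r+(-r)^d=0$, that is, only if $d=1$. Hence $P$ is a homogeneous cubic.

The first summand in~\eqref{eq:Next} now contains exactly $2r+3$ differentiations, and $J(\chi,\zeta)$ contains four. Only the part of $R_{r-1}$ with $2r-1$ differentiations can balance the first summand, and this part is zero. For $r=2$ this holds because $R_1$ is even. For $r\geqslant3$, by~\eqref{eq:Factor}, this part comes from the linear part of $I_{r-1}$, and a symmetric linear form vanishes on the space $\sum k_i=0$.

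We conclude that $\Omega(k_0)+\dots+\Omega(k_r)=0$ whenever $\sum k_i=0$. Differentiation gives $\nabla\Omega(k_1)=\nabla\Omega(k_2)$, where $k_1$ and $k_2$ are independent since $r\geqslant2$. So $\Omega$ is a linear form, contrary to Lemma~\ref{lem:Dispersion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Two}]
Suppose that $g_1,g_2,g_3\in\mathcal C$ are linearly independent, and let $Q^1$, $Q^2$, $Q^3$ be the corresponding characteristics of the scheme. Their expansions~\eqref{eq:Expansion} are linearly independent over $\R((h))$, because their values $g_i(\Delta\varphi)$ at $h=0$ are linearly independent over $\R$. After the substitution $\varphi=h^m\chi$ they still span a three-dimensional space $\mathcal V$ over $\R((h))$.

Let $\mathcal M\subset\mathcal V$ consist of the series without negative powers of $h$. Choose three monomials in the derivatives of $\chi$ whose coefficients define an isomorphism $\mathcal V\to\R((h))^3$. This isomorphism embeds $\mathcal M$ into $\R[[h]]^3$. Hence $\mathcal M$ is a free $\R[[h]]$-module, and its rank is three because it spans $\mathcal V$.

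Evaluation at $h=0$ is injective on the three-dimensional real space $\mathcal M/h\mathcal M$. By Lemmas~\ref{lem:Rescaling} and~\ref{lem:Classification}(ii), its image lies in the two-dimensional space $\langle1,\Delta\chi\rangle$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:Moments}
Let $\zeta_h$ be a linear difference approximation of $\Delta\psi$ that vanishes on linear functions. No scheme has a characteristic $\zeta_h^{\,j}$ with $j\geqslant2$. In particular, no scheme with $Z=\zeta_h$ conserves a moment $\sum_\bx\zeta_h^{\,j+1}$ of order three or higher.
\end{corollary}

\begin{proof}
The leading term of $\zeta_h^{\,j}$ at the scale $m$ is $(\Delta\chi)^j$, which is excluded by Lemma~\ref{lem:Classification}(ii).
\end{proof}

Local discretizations that conserve such a moment, cf.~\cite{Sa}, thus cannot be smooth at vanishing vorticity.

\begin{remark}
The proof also applies to the conservative parameterizations considered in~\cite{PB}. Let $Z$, $F$ and the characteristics be differential functions of the velocity that depend smoothly on a parameter $h$, such as a filter width, and satisfy the conditions of Definition~\ref{def:Scheme}. Only Lemma~\ref{lem:Dispersion} used the grid. Hence a closure with three independent Casimirs must satisfy $F^{(1)}=(W\cdot k)Z^{(1)}$ to all orders in $h$. In other words, it can neither disperse nor damp small perturbations of the uniform flow. This is realized by the Euler-$\alpha$ model $Z=\Delta\psi-h^2\Delta^2\psi$, $F=J(\psi,Z)$, which has all the characteristics~$g(Z)$.
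\end{remark}

\section{Schemes preserving energy and momentum}\label{sec:Enstrophy}

A suitable combination of the energy, the momentum and a Casimir has traveling waves as its critical points. They satisfy an equation of the form $\Delta\chi=f(\chi)$. We shall show that resonances of this equation obstruct the discretization.

For $S\subset\{1,\dots,N\}$ put $k_S=\sum_{i\in S}k_i$ and $\varepsilon_S=\prod_{i\in S}\varepsilon_i$. Let $Q[\chi]$ be an expression without time derivatives, with $Q[0]=0$ and with the linear symbol $q$. Suppose that
\begin{equation}\label{eq:Resonance}
k_1+\dots+k_N=0,\qquad q(k_i)=0,\qquad q(k_S)\ne0\quad\mbox{for}\quad2\leqslant|S|\leqslant N-2.
\end{equation}
By recursion on $|S|$, there is a unique sum
\begin{equation}\label{eq:Waves}
\chi=\sum_{1\leqslant|S|\leqslant N-2}\varepsilon_S\,\chi_S\,e^{k_S\cdot\bx},\qquad\chi_{\{i\}}=1,
\end{equation}
for which $Q[\chi]$ contains no terms $\varepsilon_S$ with $|S|\leqslant N-2$. The \emph{amplitude} $A_i$ is the coefficient of $e^{-k_i\cdot\bx}\prod_{j\ne i}\varepsilon_j$ in $Q[\chi]$. It depends continuously on the wave vectors and on the symbols of $Q$.

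Consider $Q=f(\chi)-\Delta\chi$ with $f(0)=0$ and $f'(0)=1$, and put $v_j=f^{(j-1)}(0)$. Here $q=1-|k|^2$. Solving the recursion shows that all $A_i$ are equal to the same number $A$, which is a sum over the trees with $N$ labeled leaves and with inner vertices of valence at least three. The weight of a tree is the product of the factors $v_j$ for its inner vertices of valence $j$ and of the factors $(|k_S|^2-1)^{-1}$ for its inner edges, where $S$ is the set of leaves on one side of the edge. We call a tuple $(k_1,\dots,k_N)$ \emph{regular} if it satisfies~\eqref{eq:Resonance} with $q=1-|k|^2$ and no two of the $k_i$ are parallel.

The following fact is known in two-dimensional field theory as the classification of models without particle production. We include a proof, which adapts the multi-Regge argument of Gabai et al.~\cite{GMSVZ}.

\begin{lemma}\label{lem:Amplitude}
If $f$ is analytic, nonlinear and not of the form~\eqref{eq:Exceptional}, then $A\ne0$ for some regular tuple with $N\geqslant5$.
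\end{lemma}

\begin{proof}
Suppose that all these amplitudes vanish. We use the coordinates $k^\pm=\xi\pm{\rm i}\eta$, in which $|k|^2=k^+k^-$. For $n\geqslant1$, label $N=n+4$ vectors by $a$, $a'$, $b$, $b'$, $1,\dots,n$. For large $\lambda>0$ and small $s>0$, put $k_i=(\lambda^i,\lambda^{-i})$, $K=k_1+\dots+k_n$ and
\begin{gather*}
k_a=\Big(\frac1s,\,s\Big),\quad k_{a'}=-\Big(\frac{1+\mu s}s,\,\frac s{1+\mu s}\Big),\quad
k_b=\Big(s,\,\frac1s\Big),\quad k_{b'}=-\Big(\frac s{1+\nu s},\,\frac{1+\nu s}s\Big).
\end{gather*}
By the implicit function theorem, the sum of all these vectors is zero for suitable $\mu=K^++O(s^2)$ and $\nu=K^-+O(s^2)$. No two of the vectors are parallel. As $s\to0$, we have $k_a+k_{a'}\to(-K^+,0)$ and $k_b+k_{b'}\to(0,-K^-)$.

Let $2\leqslant|S|\leqslant N-2$. We compute the limit of $|k_S|^2$ as first $s\to0$ and then $\lambda\to\infty$. Passing to the complement of $S$ does not change $|k_S|^2$.
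\begin{itemize}\itemsep=0ex
\item If $S$ separates $a$ from $a'$ and $b$ from $b'$, then both components of $k_S$ tend to infinity.
\item If $S$ separates exactly one of these pairs, we may assume that it is disjoint from the other pair. Then one component of $k_S$ tends to infinity as $s\to0$, and the other one has a positive limit.
\item Otherwise we may assume that $a,a'\notin S$. If $S\subset\{1,\dots,n\}$, then $|k_S|^2\geqslant\lambda$. If $S=\{b,b'\}\cup I$, then $|k_S|^2\to-k_I^+k_{I'}^-$ as $s\to0$, where $I'=\{1,\dots,n\}\setminus I$. As $\lambda\to\infty$, this tends to zero if $I=\{1,\dots,r\}$ with $0\leqslant r\leqslant n$, and to infinity for all other $I$.
\end{itemize}
So the tuples are eventually regular. The weight of an inner edge tends to $-1$ if the edge splits off a set $\{b,b',1,\dots,r\}$, and it tends to zero otherwise. The surviving trees are chains, and the limit of $A$ is
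\[
v_{n+4}+\sum_{l\geqslant1}\ \sum_{0\leqslant r_1<\dots<r_l\leqslant n}(-1)^l\,v_{r_1+3}\,v_{r_2-r_1+2}\cdots v_{r_l-r_{l-1}+2}\,v_{n-r_l+3}.
\]
This is the coefficient of $\theta^n$ in the formal series
\[
\frac{V-v_3}\theta-\frac{V^2}{1+\theta V},\qquad V:=\sum_{j\geqslant0}v_{j+3}\theta^j.
\]
By our assumption, this series equals its constant term $d=v_4-v_3^2$. Solving for $V$, we get $1+\theta V=(1-v_3\theta-d\theta^2)^{-1}$. Equivalently, $f''=v_3f'+df$. In particular, $v_5=2v_3v_4-v_3^3$.

Finally, take the regular tuple $k_j=(\varpi^j,\varpi^{-j})$, $j=1,\dots,5$, with $\varpi=e^{2\pi{\rm i}/5}$. Let $\phi=(1+\sqrt5)/2$. The weight of an edge that splits off a pair is $\phi^{-1}$ if the pair is adjacent in the pentagon, and $-\phi$ if it is not. Hence
\[
A=v_5+5(\phi^{-1}-\phi)v_3v_4+5(\phi^2+\phi^{-2}-1)v_3^3=v_5-5v_3v_4+10v_3^3=-3v_3(v_4-3v_3^2).
\]
Thus $v_3=0$ or $d=2v_3^2$. The corresponding solutions of $f''=v_3f'+df$ with $f(0)=0$ and $f'(0)=1$ are the linear function and the functions~\eqref{eq:Exceptional}.
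\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Enstrophy}]
Adding a constant to $\psi$ leaves $L$ unchanged and adds the same constant to the characteristic of the energy. Hence $1$ is a characteristic of the scheme, and we may subtract constants, also $h$-dependent ones, from characteristics. The sum of the characteristics of the energy and of the momentum then gives a characteristic
\[
E=\varphi+(\mbox{a difference function with limit }0),\qquad E|_{\varphi=0}=0.
\]
Suppose that $g\in\mathcal C$ is neither affine nor exceptional. We may assume that $g(0)=0$ and that the corresponding characteristic $C$ vanishes at $\varphi=0$.

\smallskip\noindent
\emph{Step 1: normalization.} We claim that there are $\alpha,\beta\geqslant0$ such that, as $h\to0$, the symbols of $h^{-\beta}C[h^\alpha\chi]$ converge to those of $\gamma(\Delta\chi)$. Here $\gamma$ is analytic, neither affine nor exceptional, and satisfies $\gamma(0)=0$ and $\gamma'(0)\ne0$. If $g'(0)\ne0$, we take $\alpha=\beta=0$ and $\gamma=g$.

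Let $g'(0)=0$. Denote by $a_j$ the order in $h$ of the part of $C$ of degree $j$, with $a_j=\infty$ if the expansion of this part is zero. Then $a_1\geqslant1$, and $a_j=0$ for some $j\geqslant2$. Put
\[
\alpha=\max\Big\{\frac{a_1-a_j}{j-1}\ \Big|\ j\geqslant2,\ a_j<\infty\Big\}\in(0,\infty].
\]
If $\alpha\geqslant m$, then $a_j+jm\leqslant a_1+m$ for some $j\geqslant2$ with $a_j<\infty$. The leading term of $C$ at the scale $m$ then has a component of degree at least two, which contradicts Lemmas~\ref{lem:Rescaling} and~\ref{lem:Classification}(ii). So $\alpha<m$.

With $\beta=a_1+\alpha$, we have $a_j+j\alpha\geqslant\beta$ for all $j\geqslant1$, with equality for $j=1$ and for some $j\geqslant2$. Thus the leading term of $C$ at the scale $\alpha$ has both a linear and a nonlinear part. By Lemmas~\ref{lem:Rescaling} and~\ref{lem:Classification}(i), it equals $\gamma(\Delta\chi)$ for a polynomial $\gamma$. As polynomials are not exceptional, the claim follows.

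We rescale $C$ by a constant so that $\gamma'(0)=1$, and we put
\[
Q[\chi]=h^{-\alpha}E[h^\alpha\chi]-h^{-\beta}C[h^\alpha\chi].
\]
For each small $h>0$, Lemma~\ref{lem:Symbol} gives $Q[\chi]\,L[h^\alpha\chi]\simeq0$. The symbols of $Q$ converge locally uniformly to those of $\chi-\gamma(\Delta\chi)$. With $f=\gamma^{-1}$, the last expression is the product of $f(\chi)-\Delta\chi$ and a function of $(\chi,\Delta\chi)$ that equals $1$ at the origin. Such a factor changes neither the sum~\eqref{eq:Waves} nor the amplitudes. By Lemma~\ref{lem:Amplitude}, we can fix a regular tuple $(k_1^0,\dots,k_N^0)$ with $N\geqslant5$ at which the amplitudes of $\chi-\gamma(\Delta\chi)$ are nonzero.

\smallskip\noindent
\emph{Step 2: the frequency is additive on resonances.} Let $q$ be the linear symbol of $Q$. Let $Y_i$ be the part of the complex curve $q=0$ in a small fixed neighborhood of $k_i^0$, and put
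\[
X=\{(k_1,\dots,k_N)\in Y_1\times\dots\times Y_N\mid k_1+\dots+k_N=0\}.
\]
As $h\to0$, the curves $Y_i$ converge to arcs of the conic $|k|^2=1$ with pairwise transversal tangents. The function $\omega(k):=-F^{(1)}(k)/Z^{(1)}(k)$ converges to $-\xi$ near these arcs. We can therefore fix $h>0$ so small that the following statements hold.
\begin{itemize}\itemsep=0ex
\item The set $X$ is a nonempty manifold, on which~\eqref{eq:Resonance} holds, $A_i\ne0$ and $Z^{(1)}(k_i)\ne0$.
\item Any two of the tangent lines $T_{k_i}Y_i$ are transversal.
\item No open piece of $Y_1$ is straight, and $\omega$ is not constant on any such piece.
\end{itemize}

Take a point of $X$ and any numbers $\omega_1,\dots,\omega_N$ with zero sum. In the sum~\eqref{eq:Waves} for $Q$, replace each $\varepsilon_i$ by $\varepsilon_ie^{\omega_it}$. Since $Q$ has no time derivatives, $Q[\chi]$ still contains no terms $\varepsilon_S$ with $|S|\leqslant N-2$. Moreover, $L$ vanishes at $\chi=0$. Hence the coefficient of $\varepsilon_1\cdots\varepsilon_N$ in $Q[\chi]\,L[h^\alpha\chi]$ is
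\[
h^\alpha\sum_{i=1}^NA_iZ^{(1)}(k_i)\big(\omega_i-\omega(k_i)\big).
\]
On the other hand, this coefficient is a linear combination of symbols of the product, each taken at zero total frequency and zero total wave vector. So it vanishes. Varying the $\omega_i$, we see that the nonzero number $A_iZ^{(1)}(k_i)$ does not depend on $i$. It follows that
\begin{equation}\label{eq:Collision}
\omega(k_1)+\dots+\omega(k_N)=0\quad\mbox{on}\quad X.
\end{equation}

\smallskip\noindent
\emph{Step 3: the frequency is affine on the curve.} We differentiate~\eqref{eq:Collision}. At each point of $X$ there is a Lagrange multiplier $b\in\C^2$ such that ${\rm d}\omega=b\cdot{\rm d}k$ on $T_{k_i}Y_i$ for all $i$. By transversality, $b$ is determined by any two of the points $k_i$. Also by transversality, the positions of $k_1,\dots,k_{N-2}$ on their curves are local coordinates on $X$, and $N-2\geqslant3$. Thus $b$ is at the same time a function of $(k_1,k_2)$ alone, of $(k_1,k_3)$ alone and of $(k_2,k_3)$ alone. Hence $b$ is locally constant, and ${\rm d}\omega=b\cdot{\rm d}k$ on an open piece of $Y_1$ with a constant vector $b$.

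\smallskip\noindent
\emph{Step 4: this is impossible on a grid.} In the local coordinates $z_j=e^{he_j\cdot k}$, the function $q$ is a Laurent polynomial and $\omega$ is rational. So the above piece of $Y_1$ lies on an irreducible algebraic curve. On the compact Riemann surface of this curve we have
\[
{\rm d}\omega=b_1\frac{{\rm d}z_1}{z_1}+b_2\frac{{\rm d}z_2}{z_2}
\]
with constants $b_1$ and $b_2$. They are not both zero, since $\omega$ is not constant. The differential of a meromorphic function has no residues, and thus $b_1\ord_oz_1+b_2\ord_oz_2=0$ at every point $o$ of the surface. All the integer vectors $(\ord_oz_1,\ord_oz_2)$ therefore lie on one line through the origin. Choose a nonzero integer vector $(n_1,n_2)$ orthogonal to all of them. The function $z_1^{n_1}z_2^{n_2}$ has neither zeros nor poles, so it is constant. Then $(n_1e_1+n_2e_2)\cdot k$ is constant on our piece of $Y_1$, that is, this piece is straight. This contradicts the choice of $h$.
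\end{proof}

\section{Schemes attaining the bounds}\label{sec:Existence}

The construction combines two known ideas. The first is the finite-element interpretation of Arakawa's scheme~\cite{Je}. The second is the interpolation of the entropy variable, here $g(\zeta)$, which is used in entropy-conservative methods~\cite{Ta}. The possibility of exchanging the enstrophy for another Casimir is due to Salmon~\cite{Sa}.

\begin{proof}[Proof of Theorem~\ref{thm:Existence}]
Divide the cells of the square grid into triangles by parallel diagonals. For a grid function $w$, let $\hat w$ be its piecewise linear interpolant. Let $\hat1_p$ be the interpolant of the indicator of a node $p$. With the five-point Laplacian $\Delta_h$, define
\[
Z=\Delta_h\psi,\qquad\zeta^*=g^{-1}\big(\widehat{g(Z)}\big),\qquad F(p)=\frac1{h^2}\iint\hat1_p\,J(\hat\psi,\zeta^*)\,{\rm d}x\,{\rm d}y.
\]
On each triangle, the components of $\nabla\hat\psi$ are difference quotients of $\psi$. Those of $\nabla\widehat{g(Z)}$ are shifts of the expressions $\big(g(Z+h\delta_jZ)-g(Z)\big)/h$, which are smooth in $(h,Z,\delta_jZ)$. Hence $F$ is a difference function. It vanishes on uniform flows, and $F_0=J(\psi,\Delta\psi)$ because $\iint\hat1_p\,{\rm d}x\,{\rm d}y=h^2$.

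Let $w$ be any of the functions $1$, $\psi$, $g(Z)$, $x$ and $y$. Then $w\,\mathrm D_tZ$ is a null Lagrangian, since $\Delta_h$ is symmetric and $g(Z)\mathrm D_tZ=\mathrm D_t\Phi(Z)$ with $\Phi'=g$. Further, the formal expressions
\[
h^2\sum_pw(p)F(p)\quad\mbox{and}\quad\iint\hat w\,J(\hat\psi,\zeta^*)\,{\rm d}x\,{\rm d}y
\]
change by the same amount under a compactly supported perturbation of $\psi$. For $w=1$, $\psi$ and $g(Z)$, the integrand is, respectively,
\[
J(\hat\psi,\zeta^*),\qquad J\big(\hat\psi^2/2,\zeta^*\big),\qquad J\big(\hat\psi,\Phi(\zeta^*)\big).
\]
The Jacobian of two locally Lipschitz functions is a divergence, so these three integrals do not change.

Now let $g(\zeta)=\zeta$, so that $\zeta^*=\hat Z$. For $w=y$ the integrand equals $J(\hat\psi,y\hat Z)-\hat Z\hat\psi_x$. The integral of $\hat Z\hat\psi_x$ is $h^2\sum(\Delta_h\psi)(\mathrm B\psi)$, where $\mathrm B$ is a skew-symmetric difference operator with constant coefficients. The operator $\Delta_h\mathrm B$ is skew-symmetric as well, so this sum does not change either. The case $w=x$ is analogous.
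\end{proof}

\section{Research perspective}\label{sec:Perspective}

We have found the exact maximal number of Casimirs that a smooth finite-difference scheme for the vorticity equation can preserve. We have also shown that the enstrophy is the only nonlinear polynomial Casimir compatible with the energy and the momentum, up to combining it with the circulation. Two cases of the problem remain undecided.

The first case is that of the exceptional Casimirs. For them, the equation $\Delta\chi=f(\chi)$ is an integrable equation of sinh-Poisson, sine-Gordon or Tzitz\'eica type, and the amplitudes used in Section~\ref{sec:Enstrophy} vanish~\cite{GMSVZ}. Theorem~\ref{thm:Two} still applies. However, we do not know whether an exceptional Casimir can take the place of the enstrophy in a scheme that preserves the energy and the momentum.

The second case is that of a Casimir with $g'(0)=0$ when the energy and the momentum are not both required. Corollary~\ref{cor:Moments} excludes the usual discretizations of the higher moments, and Theorem~\ref{thm:Two} excludes preserving such a Casimir together with the circulation and the enstrophy. We do not know whether a modified density can be preserved together with the circulation alone.

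The theorems also indicate what a method with more Casimirs has to give up. It must leave the class of Definition~\ref{def:Scheme}, for instance by being nonlocal, as Zeitlin's truncation is, by being nonsmooth at uniform flows, or by using a moving or nonuniform grid. We have not treated schemes with several unknowns per cell. It would be interesting to extend the argument to them and to the Casimirs of potential vorticity in the shallow water equations.

\end{document}
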